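\documentclass[aps,prd,preprint,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Baryon vector couplings to all orders in SU(3) symmetry breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Ademollo-Gatto theorem is extended to all orders in flavor $SU(3)$ breaking and combined with the $1/N_c$ expansion. A strangeness-changing transition alters one Gelfand-Tsetlin label of a baryon and leaves a second one fixed. The correction of order $\epsilon^n$ to $f_1/f_1^{\rm SU(3)}$ is shown to be a polynomial of degree at most $n-2$ in the first label and at most $n$ in the second. This fixes the order in $\epsilon$ and $1/N_c$ of every term in the vector charge, and symmetry implies no further suppression. For three colors there is an octet-decuplet relation violated only at order $\epsilon^3/N_c^2$, and a decuplet equal spacing rule violated only at order $\epsilon^4/N_c^2$. Lattice results for two other decays then give $f_1/f_1^{\rm SU(3)}=0.963\pm0.010$ for $\Xi\to\Lambda$ and $0.976\pm0.014$ for $\Omega\to\Xi^*$, including estimated truncation errors.
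\end{abstract}

\maketitle

\section{INTRODUCTION}

Hyperon semileptonic decays measure the product of $V_{us}$ and the vector coupling $f_1$, so any value of $V_{us}$ obtained from them depends on the ratio $r=f_1/f_1^{\rm SU(3)}$. The Ademollo-Gatto theorem~\cite{ag} states that $r-1$ has no term linear in the symmetry breaking parameter $\epsilon\propto m_s-m$, where $m$ is the light quark mass. Flores-Mendieta, Jenkins and Manohar~\cite{fjm} studied the second-order terms in the $1/N_c$ expansion. They described the four octet ratios by three parameters, and their fit gave positive corrections of up to 12\%. A later analysis found that the decay data do not determine these corrections reliably~\cite{mp}. Chiral loops have been computed for the octet~\cite{vil,geng,fg} and the decuplet~\cite{dec}, and the octet results differ even in sign. Lattice calculations give negative corrections of a few percent for $\Sigma\to N$, $\Xi\to\Sigma$ and $\Lambda\to N$~\cite{sha,sas,bk}.

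The closest earlier work is that of Flores-Mendieta and Padr\'on-Stevens~\cite{fp}. They imposed charge conservation on a list of second-order operators and obtained two sum rules for the octet. One holds at order $\epsilon^2$, and the other is broken at that order only by three-body operators. Their analysis stops at second order, and so does not give the structure of the remaining corrections.

In this paper the constraints of charge conservation are solved at every order in $\epsilon$, for every baryon multiplet and every $N_c$. A transition is described by the baryon spin $J$ and by two numbers $x$ and $y$ built from the isospin and strangeness of the baryons. The result is
\begin{equation}
r=1+\sum_{a,b,c\ge0}C_{abc}\,
\frac{\epsilon^{\max(a+2,\,b)}}{N_c^{\,a+b+2c}}\;x^a\,y^b\,[J(J+1)]^c ,
\label{main}
\end{equation}
where the $C_{abc}$ are power series in $\epsilon$ and $1/N_c$. We also construct an operator for each term, which shows that none of the exponents can be raised by symmetry arguments. The Ademollo-Gatto theorem and the sum rules of Ref.~\cite{fp} follow from the terms of order $\epsilon$ and $\epsilon^2$. The new content is the structure at third and higher orders. It gives a hierarchy of relations like the one found for baryon masses by Jenkins and Lebed~\cite{jl}.

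Section~\ref{sec:def} defines the couplings and states the assumptions. Equation~(\ref{main}) is derived in Sec.~\ref{sec:op}, where it is also specialized to $N_c=3$ and checked against a chiral loop. Section~\ref{sec:data} applies it to lattice results, and Sec.~\ref{sec:conc} contains the conclusions.

\section{BARYON VECTOR COUPLINGS}\label{sec:def}

For two baryons in the same flavor multiplet, with spin $J$, define
\begin{equation}
f_1=\frac{1}{2J+1}\sum_\lambda
\frac{\langle B',p',\lambda|V^+|B,p,\lambda\rangle}{2p^+},
\qquad q^+=q_\perp=0 ,
\label{f1}
\end{equation}
where $q=p-p'$ and $\lambda$ is the light-front helicity. For $J=1/2$ this is the usual form factor $f_1(q^2=0)$. For higher spin the average removes the higher multipoles, so that $f_1$ is the matrix element of a spin-zero operator. Isospin breaking and electromagnetism are neglected. As is usual in the operator analysis, the decuplet baryons are treated as stable.

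Let $X$ be a $3\times3$ flavor matrix and $T(X)$ the corresponding $U(3)$ generator on the multiplet. We write $e_{jk}$ for the matrix units and $E_{jk}=T(e_{jk})$. The generator of $s\to u$ transitions is $T\equiv E_{13}$, and the strange quark number is $N_s=E_{33}$. In units of a hadronic scale, the quark mass matrix is $m\,\mathbf{1}+M$ with $m>0$. The physical case is $M=\epsilon\,e_{33}$.

Let $V(X;M)$ be the operator, linear in $X$, whose matrix elements are the couplings~(\ref{f1}) of the current $\bar q\gamma^\mu Xq$. We assume the standard properties of the spurion and $1/N_c$ expansions.
\begin{enumerate}
\item[(i)] $V$ has a Taylor expansion in $M$ and is covariant,
$gV(X;M)g^{-1}=V(gXg^{-1};gMg^{-1})$ for $g\in U(3)$.
\item[(ii)] Conserved charges are not renormalized: $V(X;M)=T(X)$ if $[X,M]=0$.
\item[(iii)] Hermiticity and time reversal hold. Together they give $V(X;M)^t=V(X^t;M^t)$ in the usual basis, in which $T(X)^t=T(X^t)$.
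\item[(iv)] For the ground state baryons, each Taylor coefficient of $V$ has an expansion $\sum_k N_c^{1-k}{\cal O}_k$. Here ${\cal O}_k$ is a $k$-body quark operator whose coefficients are power series in $1/N_c$~\cite{djm}.
\end{enumerate}
The expansion in (i) is made about a massive symmetric theory. It therefore includes chiral loops, which are singular only in the chiral limit. One may expand at fixed average quark mass instead of fixed $m$. This only feeds each term into higher orders in $\epsilon$, and leaves the form of Eq.~(\ref{main}) unchanged.

\section{OPERATOR ANALYSIS}\label{sec:op}

\subsection{Transition labels}

The isospin multiplets in an $SU(3)$ representation are distinguished by
\begin{equation}
\ell_\pm=\tfrac12N_s\pm\left(I+\tfrac12\right),
\end{equation}
which are Gelfand-Tsetlin labels~\cite{gt} up to a sign and a shift. Ground state baryons of spin $J$ form the representation $(p,q)$ with $p=2J$ and $p+2q=N_c$. Its isospin multiplets fill the rectangle
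\begin{equation}
\ell_-=-J-\tfrac12,\ldots,J-\tfrac12,\qquad
\ell_+=J+\tfrac12,\ldots,J+\tfrac12+q ,
\label{grid}
\end{equation}
with each point occurring once.

An $s\to u$ transition has $\Delta N_s=-1$ and $\Delta I=\pm1/2$. It lowers one of the labels by one unit and leaves the other fixed. We denote by $x$ the average of the initial and final values of the label that changes, and by $y$ the label that does not. The values for $N_c=3$ are given in Table~\ref{t1}. The reduced matrix element of $T$ is nonzero for every such pair of neighbors~\cite{gt}. By the Wigner-Eckart theorem for isospin, any operator with the quantum numbers of $T$ is therefore $T$ times a function of the transition.

We need three operators which are linear in $X$ and covariant,
\begin{align}
L_0(X)&={\rm Tr}\,X,\qquad L_1(X)=T(X),\nonumber\\
L_2(X)&=\tfrac12X_{jk}\{E_{jl},E_{lk}\}-\tfrac12N_c\,T(X)
+\tfrac14\left(N_c^2-2{\cal C}-1\right){\rm Tr}\,X ,
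\end{align}
where ${\cal C}=E_{jk}E_{kj}$ and repeated flavor indices are summed. The part of ${\cal C}$ with $j,k\le2$ equals $\frac12(N_c-N_s)^2+2I(I+1)$. Substituting this gives the Gell-Mann--Okubo combination~\cite{okubo},
\begin{equation}
L_1(e_{33})=N_s=\ell_++\ell_-,\qquad
P\equiv L_2(e_{33})=\tfrac14N_s^2-\left(I+\tfrac12\right)^2=\ell_+\ell_- .
\end{equation}
If ${\cal O}$ has the quantum numbers of $T$, its matrix elements consequently satisfy
\begin{equation}
[{\cal O},N_s]={\cal O},\quad [{\cal O},P]=y\,{\cal O},\quad
\tfrac12\{N_s,{\cal O}\}=(x+y)\,{\cal O},\quad
\tfrac12\{P,{\cal O}\}=xy\,{\cal O}.
\label{rules}
\end{equation}
Covariance implies $L_i(e_{13})=[T,L_i(e_{33})]$. Thus $L_0(e_{13})=0$, $L_1(e_{13})=T$ and $L_2(e_{13})=yT$.

For column vectors $\xi,\xi'$ and a row vector $w$, define
\begin{equation}
B_{ii'}(\xi,\xi';w)=\tfrac12\{L_i(\xi'w),L_{i'}(\xi w)\}
-\tfrac12\{L_i(\xi w),L_{i'}(\xi'w)\}.
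\end{equation}
At $\xi=e_1$, $\xi'=e_3$, $w=e_3^t$, Eq.~(\ref{rules}) gives
\begin{equation}
B_{01}=T,\qquad B_{02}=y\,T,\qquad
B_{12}=\left[(x+y)y-xy\right]T=y^2\,T .
\label{B}
\end{equation}
None of these depends on $x$.

\subsection{Symmetry breaking at order $\epsilon^n$}\label{sec:n}

Let $V_n(X;M)$ be the term of degree $n\ge1$ in $M$, and let $\epsilon^nr_n$ be its contribution to $r$. We show from (i)--(iii) that on any irreducible multiplet $r_n$ is given by a polynomial in $x$ and $y$ with
\begin{equation}
\deg_x r_n\le n-2,\qquad \deg_y r_n\le n .
\label{rule}
\end{equation}
For $n=1$ this means $r_1=0$.

It is enough to consider rank-one matrices $M=zw$, with $z$ a column and $w$ a row. Hermitian $M$ corresponds to $w=z^\dagger$. A polynomial identity valid for $w=z^\dagger$ holds for independent $z$ and $w$, so we treat them as independent. Write $V_n(X;zw)=X_{jk}A_{kj}(z,w)$. Each $A_{kj}$ is an operator-valued polynomial of degree $n$ in $z$ and degree $n$ in $w$.

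First apply (ii) to $X_{jk}=(w\times\zeta)_j(z\times\zeta')_k$, with arbitrary vectors $\zeta$ and $\zeta'$. This matrix obeys $XM=MX=0$. It follows that $A$ is annihilated by the tensor product of two maps: the cross product with $z$ on the index $k$, and the cross product with $w$ on the index $j$. For any linear maps, the kernel of $\phi\otimes\psi$ is the sum of the subspaces in which the first factor lies in $\ker\phi$ or the second lies in $\ker\psi$. Moreover, a polynomial vector whose cross product with $z$ vanishes is $z$ times a polynomial. Hence $A_{kj}=z_k\alpha_j+\beta_kw_j$, that is,
\begin{equation}
V_n(X;zw)=\alpha_j\,(Xz)_j+(wX)_k\,\beta_k ,
\label{ab}
\end{equation}
where $\alpha$ and $\beta$ are polynomials of degrees $(n-1,n)$ and $(n,n-1)$ in $(z,w)$.

The pair $(\alpha,\beta)$ is not unique. Averaging over $U(3)$ makes both members covariant without changing $V_n$. Define $\bar\alpha_k(z,w)=\alpha_k(w^t,z^t)^t$, and similarly $\bar\beta$. By (iii), the covariant pair $(\bar\beta,\bar\alpha)$ represents the same $V_n$. Averaging the two pairs, we may take $\beta=\bar\alpha$.

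Next apply (ii) to $X=zw$. After division by $w_jz_j$, this gives
\begin{equation}
z_j\alpha_j+w_k\bar\alpha_k=0 .
\label{hyper}
\end{equation}
At $z=e_3$, $w=e_3^t$, the two terms are transposes of each other. By covariance the first one commutes with isospin and $N_s$. It is therefore a number on each isospin multiplet, and equals its own transpose. Equation~(\ref{hyper}) then forces it to vanish. Covariance and homogeneity extend this conclusion to all $w=z^\dagger$, so $z_j\alpha_j=0$ identically.

Differentiating this identity with respect to $z_j$ gives $\alpha_j=-z_k\partial_j\alpha_k$. Homogeneity gives $z_k\partial_k\alpha_j=(n-1)\alpha_j$. Together they imply
\begin{equation}
\xi_j\alpha_j=\Gamma(\xi,z;z,w),\qquad
\Gamma(\xi,\xi';z,w)\equiv\frac1n\,\xi_j\xi'_k
\left(\partial_k\alpha_j-\partial_j\alpha_k\right).
\end{equation}
The operator $\Gamma$ is covariant, antisymmetric in $\xi$ and $\xi'$, and of degree $n-2$ in $z$. For $X=e_{13}$, $z=e_3$ and $w=e_3^t$ one has $Xz=e_1$ and $wX=0$, so that
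\begin{equation}
V_n(e_{13};e_{33})=\Gamma(e_1,e_3;e_3,e_3^t).
\label{gam}
\end{equation}
For $n=1$, $\alpha$ does not depend on $z$ and $\Gamma=0$. This is the Ademollo-Gatto theorem.

It remains to list the possible $\Gamma$ for $n\ge2$. Every operator on an irreducible multiplet is a polynomial in the $E_{jk}$. By averaging over $U(3)$, the polynomial representing $\Gamma$ can be chosen covariant, and it can be antisymmetrized in $\xi$ and $\xi'$. In its terms of highest degree in $E$, the generators may be treated as commuting variables.

We now use the first fundamental theorem of invariant theory~\cite{procesi}. It states that the polynomial $GL(3)$ invariants of one matrix and any number of vectors and covectors are generated by the traces of powers of the matrix and by the contractions of its powers with one vector and one covector. The traces are Casimir operators, and so are numbers on the multiplet. By the Cayley-Hamilton identity, only the powers $0$, $1$ and $2$ are needed in the contractions. The generators can thus be taken to be $L_i(\xi w)$, $L_i(\xi'w)$ and $L_i(zw)$. Since $\Gamma$ is bilinear and antisymmetric in $\xi$ and $\xi'$, its highest terms agree with those of
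\begin{equation}
\sum_{i<i'}B_{ii'}(\xi,\xi';w)\,
Q_{ii'}\big(L_0(zw),L_1(zw),L_2(zw)\big),
\label{class}
\end{equation}
where the $Q_{ii'}$ are polynomials of degree $n-2$. The difference is again covariant and antisymmetric, and has lower degree in $E$. By induction, $\Gamma$ itself has the form~(\ref{class}).

Now evaluate Eq.~(\ref{gam}). The factors $B_{ii'}$ become $T$, $yT$ and $y^2T$. The factors $Q_{ii'}$ become polynomials of degree at most $n-2$ in the initial-state values $N_s=x+y+\frac12$ and $P=(x+\frac12)y$. Each of these is linear in $x$ and linear in $y$. This proves Eq.~(\ref{rule}).

\subsection{The $1/N_c$ expansion}\label{sec:N}

Assign weight one to $N_c$, $x$ and $y$, and weight two to $J^2=J(J+1)$. Consider the spin-zero operators with the flavor quantum numbers of $T$ that are at most $k$-body. We claim that they have the basis
\begin{equation}
N_c^{\,h}\,x^ay^b(J^2)^c\;T,\qquad h+a+b+2c\le k-1 ,
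\label{basis}
\end{equation}
where $N_c$ is regarded as the one-body quark number operator.

These operators are at most $k$-body. By Eq.~(\ref{rules}), multiplication by $x+y$ is an anticommutator with a one-body operator, and multiplication by $y$ is a commutator with a two-body operator. Each raises the body number by at most one. Multiplication by $N_c$ or $J^2$ raises it by at most one or two, respectively.

They are also independent. The transitions in which $\ell_-$ changes fill a $p\times(q+1)$ grid in the $(x,y)$ plane. A polynomial in $N_c$, $x$, $y$ and $J^2$ which vanishes on these grids for all $p$ and $q$ is zero.

Finally, their number is correct. Normal-ordered $j$-body operators correspond one-to-one to operators on the symmetric $j$-quark representation of $SU(6)$. Those with the required quantum numbers are counted by the number $d_j$ of transitions for $N_c=j$. The rectangle~(\ref{grid}) has $p(q+1)+q(p+1)$ pairs of neighbors, so
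\begin{equation}
\sum_jd_jt^j=\sum_{p,q\ge0}\left[p(q+1)+q(p+1)\right]t^{p+2q}
=\frac{t}{(1-t)^3(1-t^2)} .
\end{equation}
The coefficient of $t^j$ on the right is the number of monomials of weight $j-1$ in $N_c$, $x$, $y$ and $J^2$. This establishes the claim.

It follows from (iv) that $x^ay^b(J^2)^c$ is accompanied by at least $a+b+2c$ powers of $1/N_c$. In particular, each order in $1/N_c$ of $r_n$ is a polynomial in $x$, $y$ and $J^2$.

Equation~(\ref{rule}) says that the $(n-1)$th finite difference of $r_n$ in $x$, and the $(n+1)$th in $y$, vanish on the grid. Increasing $N_c$ at fixed $J$ adds points to the grid but does not move the existing ones. These conditions therefore hold separately at each order in $1/N_c$. Since $J$ is arbitrary, they hold as polynomial identities. A monomial can thus occur at order $\epsilon^n$ only if $a\le n-2$ and $b\le n$, which proves Eq.~(\ref{main}).

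\subsection{Completeness}

We now construct, for each term of Eq.~(\ref{main}), a correction to $V$ which is consistent with (i)--(iv) for an arbitrary mass matrix. With $Y=[X,M]$, let
\begin{equation}
W_{ii'}(X;M)=\tfrac12\left(M_{jh}Y_{lk}-Y_{jh}M_{lk}\right)
\{L_i(e_{jk}),L_{i'}(e_{lh})\}.
\end{equation}
This operator is covariant and vanishes when $[X,M]=0$. It is hermitian for hermitian $X$ and $M$. It obeys (iii) because $[X^t,M^t]=-Y^t$ and $L_i(X)^t=L_i(X^t)$. At $X=e_{13}$ and $M=\epsilon e_{33}$ it equals $\epsilon^2B_{ii'}$. Thus $\epsilon^2y^dT$ is realized by a $(d+1)$-body operator for $d=0,1,2$.

Anticommutation with $L_1(M)$, $L_2(M)$ or $J^2$ preserves all these properties. By Eq.~(\ref{rules}), we obtain
\begin{equation}
\epsilon^{2+i+j}\,y^d\,(x+y)^i(xy)^j(J^2)^c\;T
\label{real}
\end{equation}
from an operator which is at most $(1+d+i+2j+2c)$-body.

Consider $F(x,y)=x^ay^b$, and let $n=\max(a+2,b)$. If $b\le n-1$, write $F=F_0+yF_1$ with
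\begin{equation}
F_0=\frac{yF(y,x)-xF(x,y)}{y-x},\qquad
F_1=\frac{F(x,y)-F(y,x)}{y-x}.
\end{equation}
Both are homogeneous symmetric polynomials of degree at most $n-2$ in $x$. They are therefore combinations of $(x+y)^i(xy)^j$ with $i+j\le n-2$. If $b=n$, apply the same decomposition to $F/y$ and multiply by $y$.

In either case $F(J^2)^c\,T$ is a combination of the structures~(\ref{real}) with $i+j\le n-2$ and $d+i+2j=a+b$. Any missing powers of $\epsilon$ are supplied by ${\rm Tr}\,M$. Hence $\epsilon^nx^ay^b(J^2)^c\,T$ is realized by a $(1+a+b+2c)$-body operator, and the leading coefficients $C_{abc}$ are not constrained by (i)--(iv).

\subsection{Relations for $N_c=3$}

For three colors there are four octet and three decuplet transitions, and the expansion ends with three-body operators. Equation~(\ref{main}) becomes
\begin{equation}
r=1+c_1+c_2\,y+c_3\,x+c_4\,y^2+c_5\,J^2+c_6\,xy+c_7\,x^2 ,
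\label{seven}
\end{equation}
with the matrix elements and orders listed in Table~\ref{t1}. Writing $r_{BB'}$ for $B\to B'$, one reads off
\begin{align}
R_1&=r_{\Xi\Sigma}-r_{\Lambda N}=c_2+3c_4-\tfrac12c_6
&&=O(\epsilon^2/N_c),\\
R_2&=r_{\Sigma N}-3r_{\Xi\Lambda}+3r_{\Lambda N}-r_{\Xi\Sigma}
=-4c_3-2c_6-4c_7
&&=O(\epsilon^3/N_c),\label{R2}\\
R_3&=r_{\Sigma N}+r_{\Xi\Sigma}-r_{\Lambda N}-r_{\Xi\Lambda}=4c_4-2c_6
&&=O(\epsilon^2/N_c^2),\\
R_4&=r_{\Xi^*\Sigma^*}-r_{\Xi\Sigma}=3c_5
&&=O(\epsilon^2/N_c^2),\\
R_5&=R_2+2\left(r_{\Omega\Xi^*}-r_{\Sigma^*\Delta}\right)=6c_6-8c_7
&&=O(\epsilon^3/N_c^2),\label{R5}\\
R_6&=r_{\Omega\Xi^*}-2r_{\Xi^*\Sigma^*}+r_{\Sigma^*\Delta}=2c_7
&&=O(\epsilon^4/N_c^2).\label{R6}
\end{align}
This system can be solved for $c_2,\ldots,c_7$, so the order of any other linear relation follows from it.

The powers of $\epsilon$ do not rely on the $1/N_c$ expansion, since Eq.~(\ref{rule}) applies directly at $N_c=3$. The octet transitions have $y=-1,0,1,2$, and $R_2$ is the third difference in $y$, which annihilates the quadratic $r_2$. The decuplet transitions all have $y=2$. Their ratios are therefore equal at second order and equally spaced at third order.

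The combinations $R_2$ and $R_3$ are those of Ref.~\cite{fp}. We find in addition that the whole violation of $R_2=0$ is suppressed by $1/N_c$, and that $R_3$ is of order $1/N_c^2$ at every order in $\epsilon$. Equation~(\ref{R5}) determines the leading violation of $R_2=0$ from the spacing of the decuplet couplings. Equation~(\ref{R6}) is the only linear relation which survives at order $\epsilon^3$. In particular, no third-order sum rule exists for the octet alone.

The operators used in Ref.~\cite{fjm} are
\begin{equation}
T,\qquad \{T,N_s\}=2(x+y)\,T,\qquad
\{T,J_s^2-I^2\}=\left(2xy+x+y+\tfrac12\right)T ,
\end{equation}
with coefficients $1+v_1$, $v_2$ and $v_3$, where $J_s$ is the strange quark spin. They impose $r_{\Lambda N}+r_{\Xi\Sigma}-r_{\Sigma N}-r_{\Xi\Lambda}=0$. According to Eq.~(\ref{seven}), this combination is $4c_2$ plus higher orders, so it contains the largest correction to a common value of $r$. The same operators give $R_2=-8(v_2+v_3)$, which must vanish at second order. The central values fitted there correspond to $R_2\approx-0.3$, with a large error. The estimates of Sec.~\ref{sec:err} give $|R_2|\sim0.015$.

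\subsection{A chiral loop check}\label{sec:loop}

The absence of $x$ at second order requires a cancellation between pion and $\eta$ loops. We verify it in the heavy baryon theory~\cite{jen}, with the one-body coupling $(g/f)G^{ia}\partial^i\pi^a$ and the one-body mass splitting $\mu N_s$. Here $G^{ia}$ is the spin-flavor generator and $f$ is the pion decay constant. We keep the one-loop term linear in $\mu$, which is of order $m_q^{3/2}$.

For a meson of mass $m_a$ and an intermediate baryon with excitation energy $\Delta$, the wave function integral is
\begin{equation}
\frac{g^2}{3f^2}\int\frac{d^3k}{(2\pi)^3\,2\omega}\,
\frac{{\bf k}^2}{(\omega+\Delta)^2},\qquad \omega^2={\bf k}^2+m_a^2 .
\end{equation}
In dimensional regularization, its term linear in $\Delta$ is $\kappa m_a\Delta$ with $\kappa=g^2/(8\pi f^2)$. Let $G_a$ be the vertex for emitting meson $a$. In the wave function graphs and the graph with the current on the baryon line, the integral multiplies $\frac12(G_a^\dagger[T,G_a]-[T,G_a^\dagger]G_a)$. Only kaons have $\Delta\ne0$. For $\bar K$ emission $\Delta=-\mu$ and $[T,G_a]=0$, while for $K$ emission $\Delta=\mu$ and $[T,G_a^\dagger]=0$. These graphs sum to $\frac12\kappa\mu m_K[T,G_K^2]$. We write $G_\pi^2$, $G_K^2$ and $G_\eta^2$ for $G^{ia}G^{ia}$ summed over the corresponding flavors.

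In the remaining graph the current converts meson $a$ into meson $b$. The momentum transfer is $q=\mu n$ with $n=(1,\hat{\bf n})$, and Eq.~(\ref{f1}) selects $n\cdot V$. Combining the meson propagators with a Feynman parameter $t$ gives the mass $m_t^2=(1-t)m_a^2+tm_b^2$, the energy $\Delta+t\mu$, and the numerator
\begin{equation}
2\,n\cdot k\;(k+tq)^i\,\big(k-(1-t)q\big)^j .
\end{equation}
After angular integration, this is $\frac23{\bf k}^2[k^0\delta^{ij}-(2t-1)\mu\,\hat n^i\hat n^j]$ to first order in $\mu$. The helicity average replaces $\hat n^i\hat n^j$ by $\delta^{ij}/3$. Cancelling $k^0$ against the baryon propagator replaces it by $-(\Delta+t\mu)$, up to a term independent of $\mu$. The linear term of the integral is therefore
\begin{equation}
\kappa\int_0^1dt\;m_t\left[\Delta+t\mu+\tfrac13(2t-1)\mu\right].
\end{equation}
For $\phi=\pi,\eta$, it equals $\kappa\mu w_\phi$ for $\phi\to K$ and $-\kappa\mu w_\phi$ for $\bar K\to\phi$, where
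\begin{equation}
w_\phi=\int_0^1dt\,\frac{5t-1}{3}\sqrt{tm_K^2+(1-t)m_\phi^2}
=\frac49m_K+\frac29\frac{m_\phi^3}{(m_K+m_\phi)^2}.
\end{equation}
Flavor invariance of the vertex fixes the corresponding operators to be $[T,G_\phi^\dagger]G_\phi$ and $-G_\phi^\dagger[T,G_\phi]$. These graphs sum to $\kappa\mu\,w_\phi[T,G_\phi^2]$.

Since $G_\pi^2+G_K^2+G_\eta^2$ commutes with $T$, the total is
\begin{equation}
\delta V=\kappa\mu\,\big[T,\;h_\pi G_\pi^2+h_\eta G_\eta^2\big],\qquad
h_\phi=w_\phi-\tfrac12m_K .
\end{equation}
The operator identities of Ref.~\cite{djm} give $G_\pi^2=\frac3{16}(N_c-N_s)(N_c-N_s+4)-\frac12I^2$ and $G_\eta^2=\frac1{12}(3I^2+6J_s^2-2J^2)$. Using Eq.~(\ref{rules}), we find
\begin{equation}
\delta r=\kappa\mu\left[\frac{h_\pi+3h_\eta}{8}(x+y)
+h_\pi\left(\frac y2-\frac{3(N_c+2)}{8}\right)
+\frac{h_\eta}{4}(1-y)\right].
\label{loop}
\end{equation}
Each $h_\phi$ is of order $\epsilon$,
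\begin{equation}
h_\phi=\frac{m_\phi^2-m_K^2}{18m_K}
-\frac{(m_\phi^2-m_K^2)^2}{288m_K^3}+\cdots .
\end{equation}
The relation $3m_\eta^2+m_\pi^2=4m_K^2$ removes the first-order part of $h_\pi+3h_\eta$ and leaves $-(m_K^2-m_\pi^2)^2/(216m_K^3)$. Since $\kappa\mu$ is of order $\epsilon/N_c$, the coefficients of $1$, $y$ and $x$ in Eq.~(\ref{loop}) are of order $\epsilon^2$, $\epsilon^2/N_c$ and $\epsilon^3/N_c$. These are exactly the orders in Eq.~(\ref{main}).

\section{COMPARISON WITH LATTICE DATA}\label{sec:data}

\subsection{Predictions}

The two leading coefficients $c_1$ and $c_2$ can be fixed from the continuum-extrapolated results of Ref.~\cite{sas},
\begin{equation}
r_{\Sigma N}=0.9571\pm0.0060,\qquad r_{\Xi\Sigma}=0.9755\pm0.0039 .
\end{equation}
They give $c_1\approx-0.037$ and $c_2\approx0.006$, which is consistent with a relative factor of $1/N_c$. From Table~\ref{t1},
\begin{align}
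r_{\Lambda N}&=\tfrac13\left(r_{\Sigma N}+2r_{\Xi\Sigma}\right)
-\tfrac23c_3-2c_4+\tfrac23c_6-\tfrac23c_7 ,\nonumber\\
r_{\Xi\Lambda}&=\tfrac13\left(2r_{\Sigma N}+r_{\Xi\Sigma}\right)
+\tfrac23c_3-2c_4+\tfrac43c_6+\tfrac23c_7 ,\label{pred}\\
r_{\Omega\Xi^*}&=r_{\Xi\Sigma}+c_3+3c_5+2c_6 .\nonumber
\end{align}
Dropping $c_3,\ldots,c_7$ yields
\begin{align}
r_{\Lambda N}&=0.969\pm0.005\pm0.009 ,\nonumber\\
r_{\Xi\Lambda}&=0.963\pm0.005\pm0.009 ,\label{num}\\
r_{\Omega\Xi^*}&=0.976\pm0.004\pm0.013 ,\nonumber
\end{align}
where the first error comes from the inputs and the second from the truncation.

The first line can be tested against the independent calculation of Ref.~\cite{bk}, which uses physical quark masses and one lattice spacing. The value recently quoted for it is 3.3\% below the symmetric one~\cite{rev}, or $r_{\Lambda N}=0.967$. An earlier preprint version gave $0.982\pm0.005$. Both are compatible with Eq.~(\ref{num}).

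The $\Xi\to\Lambda$ coupling was inferred in Ref.~\cite{sha} from a chiral fit to the other channels. That result applies at zero recoil and has an uncertainty of up to 3\%. Equation~(\ref{num}) applies at $q^2=0$ and needs no continuation in momentum transfer.

\subsection{Errors}\label{sec:err}

The two lattice inputs come from the same ensembles, so their errors have been added linearly. The truncation errors are power counting estimates, not bounds. A coefficient of order $\epsilon^n/N_c^k$ was assigned the size $|c_1|(0.3)^{n-2}/3^k$. This gives $0.004$ for $c_3$, $c_4$ and $c_5$, $0.001$ for $c_6$, and $0.0004$ for $c_7$. The omitted terms in Eq.~(\ref{pred}) were then added in quadrature.

The estimate of $c_3$ can be compared with Eq.~(\ref{loop}). For $g=1.52$, $f=93$~MeV, $\mu=180$~MeV and physical meson masses, one has $h_\pi=-26$~MeV and $h_\eta=6$~MeV. The loop then contributes about $-0.002$ to $c_3$. This is not the complete coefficient, because two-body couplings and mass splittings enter at the same order. The same loop contributes about $+0.1$ to $c_1$, which reflects the poor convergence found in Ref.~\cite{vil}. That large term is common to all the transitions and cancels in Eq.~(\ref{pred}).

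All the numbers refer to the isospin limit. A comparison with measured $\Lambda\to p$ or $\Xi^-\to\Lambda$ rates at the percent level must also include $\Lambda$-$\Sigma^0$ mixing.

\section{CONCLUSIONS}\label{sec:conc}

Charge conservation constrains the strangeness-changing vector couplings at every order in $SU(3)$ breaking. Equation~(\ref{rule}) gives the constraint for an arbitrary multiplet, and Eq.~(\ref{main}) combines it with the $1/N_c$ expansion. Every term in Eq.~(\ref{main}) is realized by an operator consistent with all the assumptions, so the exponents are the best that follow from them.

For the physical baryons, the seven couplings separate into combinations of orders ranging from $\epsilon^2$ to $\epsilon^4/N_c^2$. The two most accurate relations, Eqs.~(\ref{R5}) and~(\ref{R6}), are of higher order than the second-order sum rules known before. They can be tested on the lattice at quark masses for which the decuplet is stable.

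The analysis does not determine the common shift $c_1$ or its sign, and it does not constrain the axial couplings. Once $c_1$ and $c_2$ are taken from two lattice calculations, it predicts the other vector couplings with an estimated accuracy of about one percent.

\begin{table}[h]
\caption{Operator matrix elements for the ratio $r=f_1/f_1^{\rm SU(3)}$. The last two rows give the coefficient of each operator in Eq.~(\ref{seven}) and its order.}
\label{t1}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Transition & $1$ & $y$ & $x$ & $y^2$ & $J^2$ & $xy$ & $x^2$\\
\hline
$\Sigma\to N$ & 1 & $-1$ & $3/2$ & 1 & $3/4$ & $-3/2$ & $9/4$\\
$\Xi\to\Lambda$ & 1 & 0 & $3/2$ & 0 & $3/4$ & 0 & $9/4$\\
$\Lambda\to N$ & 1 & 1 & $-1/2$ & 1 & $3/4$ & $-1/2$ & $1/4$\\
$\Xi\to\Sigma$ & 1 & 2 & $-1/2$ & 4 & $3/4$ & $-1$ & $1/4$\\
$\Sigma^*\to\Delta$ & 1 & 2 & $-3/2$ & 4 & $15/4$ & $-3$ & $9/4$\\
$\Xi^*\to\Sigma^*$ & 1 & 2 & $-1/2$ & 4 & $15/4$ & $-1$ & $1/4$\\
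$\Omega\to\Xi^*$ & 1 & 2 & $1/2$ & 4 & $15/4$ & 1 & $1/4$\\
\hline
Coefficient & $c_1$ & $c_2$ & $c_3$ & $c_4$ & $c_5$ & $c_6$ & $c_7$\\
Order & $\epsilon^2$ & $\epsilon^2/N_c$ & $\epsilon^3/N_c$ & $\epsilon^2/N_c^2$ & $\epsilon^2/N_c^2$ & $\epsilon^3/N_c^2$ & $\epsilon^4/N_c^2$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{thebibliography}{99}
\bibitem{ag} M.~Ademollo and R.~Gatto, Phys. Rev. Lett. {\bf 13}, 264 (1964); R.~E.~Behrends and A.~Sirlin, Phys. Rev. Lett. {\bf 4}, 186 (1960).
\bibitem{fjm} R.~Flores-Mendieta, E.~Jenkins, and A.~V.~Manohar, Phys. Rev. D {\bf 58}, 094028 (1998).
\bibitem{mp} V.~Mateu and A.~Pich, JHEP {\bf 10}, 041 (2005).
\bibitem{vil} G.~Villadoro, Phys. Rev. D {\bf 74}, 014018 (2006).
\bibitem{geng} L.~S.~Geng, J.~Martin Camalich, and M.~J.~Vicente Vacas, Phys. Rev. D {\bf 79}, 094022 (2009).
\bibitem{fg} R.~Flores-Mendieta and J.~L.~Goity, Phys. Rev. D {\bf 90}, 114008 (2014).
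\bibitem{dec} {\it Leading vector coupling in baryon semileptonic decays in large-$N_c$ chiral perturbation theory revisited: Extension to decuplet baryons}, arXiv:2507.15069.
\bibitem{sha} P.~E.~Shanahan {\it et al.}, Phys. Rev. D {\bf 92}, 074029 (2015).
\bibitem{sas} S.~Sasaki, Phys. Rev. D {\bf 96}, 074509 (2017).
\bibitem{bk} S.~Bacchio and A.~Konstantinou, arXiv:2507.09970.
\bibitem{fp} R.~Flores-Mendieta and R.~Padr\'on-Stevens, arXiv:1704.07429.
\bibitem{jl} E.~Jenkins and R.~F.~Lebed, Phys. Rev. D {\bf 52}, 282 (1995).
\bibitem{djm} R.~F.~Dashen, E.~Jenkins, and A.~V.~Manohar, Phys. Rev. D {\bf 49}, 4713 (1994); {\bf 51}, 3697 (1995).
\bibitem{gt} I.~M.~Gelfand and M.~L.~Tsetlin, Dokl. Akad. Nauk SSSR {\bf 71}, 825 (1950).
\bibitem{okubo} S.~Okubo, Prog. Theor. Phys. {\bf 27}, 949 (1962).
\bibitem{procesi} C.~Procesi, Adv. Math. {\bf 19}, 306 (1976).
\bibitem{jen} E.~Jenkins, Phys. Rev. D {\bf 53}, 2625 (1996).
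\bibitem{rev} P.~Adlarson {\it et al.}, arXiv:2610.03603.
\end{thebibliography}

\end{document}
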